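\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The core in positive characteristic]{An elementary proof that two formulas for the core fail in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a zero--dimensional ideal in a local Gorenstein ring with infinite residue field, and let $J$ be a minimal reduction of $I$. Fouli showed, with the help of Macaulay~2, that the core of $I$ can lie strictly between $J^{n+1}:I^n$ and $J^{n+1}:\sum_{b\in I}(J,b)^n$ for all large $n$. We prove this by hand, by exhibiting one element in each of the two gaps. The proof applies to her example, to every minimal reduction, and to analogous ideals in every positive characteristic and every analytic spread at least two. We also give short proofs of her two auxiliary theorems and a counterexample to the formula for the core that she conjectured.
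\end{abstract}

\maketitle

\section{Introduction}

In what follows $R$ is a Noetherian local ring with maximal ideal $\m$ and infinite residue field $k$, and $I$ is an $R$--ideal. Following Northcott and Rees (\cite{NR}), an ideal $J\subset I$ is called a \emph{reduction} of $I$ if $I^{r+1}=JI^r$ for some $r\geq 0$. The least such $r$ is the \emph{reduction number} $r_J(I)$. Every reduction contains a minimal one, and all minimal reductions have the same minimal number of generators, the \emph{analytic spread} $\ell(I)$. The intersection of all reductions of $I$ is the \emph{core} of $I$, introduced by Rees and Sally (\cite{RS}).

One would like to read off the core from a single reduction $J$. As in \cite{F}, write
\[
K_n=K_n(J)=\sum_{b\in I}(J,b)^n \qquad\text{and}\qquad L_n=L_n(J)=J^{n+1}:K_n(J).
\]
Polini and Ulrich found bounds that are valid in any characteristic.

\begin{theorem}[{\cite[Theorem 4.4 and Remark 4.8]{PU}}]\label{PU}
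Suppose that $R$ is Gorenstein, $g=\height I>0$, $\ell=\ell(I)$, that $I$ satisfies $G_\ell$, and that $\depth R/I^j\geq\dim R/I-j+1$ for $1\leq j\leq \ell-g$. Let $J$ be a minimal reduction of $I$. Then $\core(I)\subset L_n(J)$ for all $n\geq0$, and $J^{n+1}:I^n\subset\core(I)$ for all $n\geq\max\{r_J(I)-\ell+g,0\}$.
\end{theorem}

Here $G_\ell$ means that $I_{\mathfrak p}$ needs at most $\dim R_{\mathfrak p}$ generators whenever $\mathfrak p\in V(I)$ and $\dim R_{\mathfrak p}<\ell$. This condition and the one on depths are vacuous when $I$ is $\m$--primary.

For large $n$ both bounds equal the core if $k$ has characteristic zero (\cite[Theorem 4.5]{PU}). In positive characteristic the lower bound may be too small (\cite[Example 4.9]{PU}), but the upper bound is still the core when $\ell=1$ (\cite[Theorem 3.4]{PU}). This suggests the following question.

\begin{question}[{\cite[Question 1.4]{F}}]\label{question}
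In the setting of Theorem~\ref{PU}, is $\core(I)=L_n(J)$ for $n\gg0$?
\end{question}

The main result of \cite{F} is that the answer is no. Fouli's counterexample (\cite[Example 4.1]{F}) is the case $p=d=2$, with $J$ general, of the theorem that we prove here.

\begin{theorem}\label{main}
Let $k$ be an infinite field of characteristic $p>0$, let $d\geq2$, and set
\[
R=k[x_1,\ldots,x_d,z]_{(x_1,\ldots,x_d,z)}/(z^{p+1}),\qquad
I=(x_1^p,\ldots,x_d^p,\,x_1z,\ldots,x_dz).
\]
Thus $R$ is Gorenstein and $I$ is $\m$--primary with $\ell(I)=d$. For every minimal reduction $J$ of $I$:
\begin{enumerate}
\item[(a)] $\core(I)\subsetneq L_n(J)$ for all $n\geq1$;
\item[(b)] $J^{n+1}:I^n\subsetneq\core(I)$ for all $n\geq p$.
\end{enumerate}
\end{theorem}

The range of $n$ in (b) cannot be enlarged (Remark~\ref{small}).

The proof in \cite{F} has three steps. The first is an algorithm for $K_n$ (\cite[Theorem 2.4]{F}). The second is a computable index from which the ideals $L_n$ are constant (\cite[Proposition 3.3 and Theorem 3.4]{F}). The third is a Macaulay~2 computation, in which the core is obtained from general reductions by a theorem of Corso, Polini and Ulrich (\cite[Theorem 4.5]{CPU}). The same method is applied in \cite{F} to other ideals, including one from the work of Fouli, Polini and Ulrich (\cite[Example 5.2]{FPU}). We know of no earlier proof that avoids machine computation.

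Our proof uses none of these steps. For $p=d=2$ the idea is as follows. Every square of an element of $I$ lies in $J=(f_1,f_2)$, and $(x_1z,x_2z)^3=0$. This puts $f_1f_2$ in $L_n(J)$ for all $n$ at once. But modulo the reduction $(f_1-x_1z,f_2-x_2z)$ the element $f_1f_2$ becomes $x_1x_2z^2$, which is not zero.

We list the reductions of $I$ in Section~\ref{sec:red} and prove Theorem~\ref{main} in Section~\ref{sec:L}. This includes a direct proof of the relevant case of Theorem~\ref{PU}. The remaining sections are not needed for Theorem~\ref{main}. In Section~\ref{sec:K} we derive \cite[Theorems 2.4 and 3.4]{F} from one interpolation lemma. In Section~\ref{sec:ex} we recover the generators computed in \cite[Example 4.1]{F}, treat an ideal in a regular ring, and disprove \cite[Conjecture 4.4]{F}.

The proof of Theorem~\ref{main} relies only on three standard properties of an ideal $J$ generated by a regular sequence $f_1,\ldots,f_d$ in a Noetherian local ring $R$.
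\begin{enumerate}
\item[(R1)] The ring $\gr_J(R)$ is a polynomial ring over $R/J$ in the classes of the $f_i$ (\cite[Theorem 16.2]{Ma}). In particular $J$ has no proper reduction.
\item[(R2)] If the sequence is also regular on $R/\fa$, then $J\cap\fa=J\fa$, because $\operatorname{Tor}_1^R(R/J,R/\fa)=0$.
\item[(R3)] For every $q\geq1$ one has $(f_1^q,\ldots,f_d^q):(f_1\cdots f_d)^{q-1}=J$, as one sees by taking the colon with one factor $f_i^{q-1}$ at a time.
\end{enumerate}

\section{The reductions of $I$}\label{sec:red}

In this section and the next, $R$ and $I$ are as in Theorem~\ref{main}. The ring $R$ is free over $A=k[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$ with basis $1,z,\ldots,z^p$. Consider the $R$--ideals
\[
H=(x_1^p,\ldots,x_d^p)\qquad\text{and}\qquad N=(x_1z,\ldots,x_dz).
\]
Then $I=H+N$ and $N^{p+1}=z^pN=0$. Let $\cJ$ be the set of all ideals
\[
J=(f_1,\ldots,f_d)\qquad\text{with } f_i\in x_i^p+N .
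\]
We always use generators of this form. They are a system of parameters, hence a regular sequence, and
\begin{equation}\label{basic}
I=J+N,\qquad I^{p+1}=JI^p,\qquad z^pJ=z^pH.
\end{equation}

\begin{lemma}\label{reductions}
Every minimal reduction of $I$ belongs to $\cJ$, and $\core(I)=\bigcap_{J\in\cJ}J$.
\end{lemma}

\begin{proof}
The members of $\cJ$ are reductions by \eqref{basic}, so it is enough to show that every reduction $J_0$ contains one. The image of $J_0$ in $R/(z)=A$ is a reduction of $(x_1^p,\ldots,x_d^p)A$, and so equals this ideal by (R1). Hence $J_0$ contains elements $f_i$ with $f_i-x_i^p\in I\cap(z)=zH+N=N$.
\end{proof}

\begin{lemma}\label{two}
Let $J\in\cJ$.
\begin{enumerate}
\item[(a)] $b^p\in J$ for every $b\in I$.
\item[(b)] The element $w=(x_1z)^{p-1}(x_2z)$ of $I^p$ is not in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(x_iz)^p\in z^pH=z^pJ$. Since $I=J+N$ and the Frobenius map is additive, (a) follows.

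The ring $R/(z^p)$ is Cohen--Macaulay of dimension $d$, so (R2) gives $J\cap(z^p)=z^pJ=z^pH$. This ideal does not contain $w=x_1^{p-1}x_2z^p$, because $x_1^{p-1}x_2\notin(x_1^p,\ldots,x_d^p)A$.
\end{proof}

\section{The ideal $L_n$}\label{sec:L}

We now exhibit the two elements. The first one already answers Question~\ref{question}.

\begin{proposition}\label{witness}
Let $J=(f_1,\ldots,f_d)\in\cJ$.
\begin{enumerate}
\item[(a)] For all $n\geq1$, the element $f_1^{p-1}f_2$ lies in $L_n(J)$ but not in $\core(I)$.
\item[(b)] For all $n\geq p$, the element $f_1^p$ lies in $\core(I)$ but not in $J^{n+1}:I^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) As $I=J+N$ and $N^{p+1}=0$, the ideal $K_n$ is the sum of the ideals $b^iJ^{n-i}$ with $b\in N$ and $0\leq i\leq\min\{n,p\}$. The inclusion $J^p\cdot b^iJ^{n-i}\subset J^{n+1}$ is obvious for $i<p$, and it follows from Lemma~\ref{two}(a) for $i=p$. Hence $f_1^{p-1}f_2\in J^p\subset L_n(J)$. On the other hand,
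\[
J'=(f_1-x_1z,\;f_2-x_2z,\;f_3,\ldots,f_d)
\]
belongs to $\cJ$, and $f_1^{p-1}f_2\equiv w\not\equiv0$ modulo $J'$ by Lemma~\ref{two}(b).

(b) Lemmas~\ref{reductions} and \ref{two}(a) show that $f_1^p\in\core(I)$. Its product with $f_1^{n-p}w\in I^n$ is $f_1^nw$. Since $w\notin J$, property (R1) gives $f_1^nw\notin J^{n+1}$.
\end{proof}

Theorem~\ref{main} follows from Lemma~\ref{reductions}, Proposition~\ref{witness}, and the two inclusions in the next proposition. These inclusions are a special case of Theorem~\ref{PU}, which is how they are obtained in \cite{F}. We prove them to keep the argument self--contained. The device of replacing powers of $J$ by powers of its generators is also used in \cite{PUV}.

\begin{proposition}\label{inclusions}
Let $J\in\cJ$. Then $J^{n+1}:I^n\subset\core(I)$ for $n\geq p$, and $\core(I)\subset L_n(J)$ for $n\geq1$.
\end{proposition}

\begin{proof}
Choose a power $q>\max\{n,p\}$ of $p$ and set $e=d(q-1)$. As $f_i^q=x_i^{pq}$, the ideal $Q=(f_1^q,\ldots,f_d^q)$ is the same for all members of $\cJ$.

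Let $n\geq p$ and $aI^n\subset J^{n+1}$. Then $aI^e=aI^nJ^{e-n}\subset J^{e+1}\subset Q$. For any $J'=(f_1',\ldots,f_d')\in\cJ$ this gives $a(f_1'\cdots f_d')^{q-1}\in Q$, so $a\in J'$ by (R3). This proves the first inclusion.

Now let $a\in\core(I)$, $b\in N$ and $0\leq i\leq n$. We must show that $c=ab^i$ lies in $J^{i+1}$. For $\nu\in\{0,\ldots,q-1\}^d$ write $F_\nu=\prod_l f_l^{q-1-\nu_l}$. For every $t\in k^d$ we have $a\in(f_1-t_1b,\ldots,f_d-t_db)$, and therefore
\[
\sum_\nu t^\nu\,ab^{|\nu|}F_\nu=a\prod_{l=1}^d(f_l-t_lb)^{q-1}\in Q .
\]
Since $k$ is infinite, all coefficients of this polynomial in $t$ lie in $Q$. Thus $cF_\nu\in Q$ when $|\nu|=i$, and hence also when $|\nu|\leq i$, as $i<q$.

Suppose that $c\in J^j$ for some $0\le j\leq i$, and write $c=\sum_{|\nu|=j}c_\nu f^\nu$. For $|\nu|=j$ we have $c_\nu(f_1\cdots f_d)^{q-1}\equiv cF_\nu\equiv0$ modulo $Q$. By (R3) every $c_\nu$ lies in $J$, so $c\in J^{j+1}$. Starting from $j=0$ we reach $c\in J^{i+1}$.
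\end{proof}

\begin{remark}\label{small}
If $1\leq n<p$, then $f_1^{p-1}f_2\in J^{n+1}$, and so $J^{n+1}:I^n\not\subset\core(I)$. Thus the core differs from both $J^{n+1}:I^n$ and $L_n(J)$ for every $n\geq1$. In \cite[Example 4.1]{F} the two strict inclusions are displayed for all $n\geq1$. The left one should be read for $n\geq2$, which is the range in which it is derived there.
\end{remark}

\section{The ideal $K_n$}\label{sec:K}

We return to an arbitrary Noetherian local ring $R$ with infinite residue field $k$ and to ideals $J\subset I=(a_1,\ldots,a_m)$. For $\lambda\in R^m$ let $b_\lambda=\sum_j\lambda_ja_j$, and let $\bar\lambda$ be the image of $\lambda$ in $k^m$. A statement holds for $t$ \emph{general elements} of $I$ if it holds for $b_{\lambda^{(1)}},\ldots,b_{\lambda^{(t)}}$ whenever $(\bar\lambda^{(1)},\ldots,\bar\lambda^{(t)})$ lies in a certain nonempty Zariski open subset of $k^{tm}$.

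A Vandermonde argument is used in \cite[Lemma 2.2]{F} to find generators of $K_n$. Applied along a line instead, it passes directly from general elements to all elements.

\begin{lemma}\label{line}
If an ideal $C$ contains $(J,b)^n$ for general $b\in I$, then $K_n\subset C$.
\end{lemma}

\begin{proof}
Let $U\subset k^m$ be the open set in the hypothesis. Fix $\lambda$ with $\bar\lambda\in U$, and let $\mu\in R^m$ be arbitrary. For $0\leq i\leq n$ and $h\in J^{n-i}$ consider
\[
P(Y)=h\,\bigl(b_\lambda+Y(b_\mu-b_\lambda)\bigr)^i\in R[Y].
\]
The point $\bar\lambda+\bar\tau(\bar\mu-\bar\lambda)$ lies in $U$ for all but finitely many $\bar\tau\in k$. So $P$ takes values in $C$ at $n+1$ elements of $R$ with distinct residues. Their Vandermonde determinant is a unit, hence all coefficients of $P$ lie in $C$. In particular $hb_\mu^i=P(1)\in C$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.4]{F}}]
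Write $C_j=\sum_{i=1}^j(J,b_i)^n$. If $C_t=C_{t+1}$ for general $b_1,\ldots,b_{t+1}\in I$, then $K_n=C_t$ for these elements.
\end{theorem}

\begin{proof}
Take a tuple belonging to the given open set, keep $b_1,\ldots,b_t$ fixed, and vary $b_{t+1}$. The corresponding slice of the open set is open and nonempty, so $C_t$ contains $(J,b)^n$ for general $b$. Now apply Lemma~\ref{line}.
\end{proof}

Suppose that $J$ is a reduction of $I$. Set $T=R[X_1,\ldots,X_m]$ and $\beta=\sum_jX_ja_j$. As in \cite[Definition 3.1]{F}, let $s\geq 0$ be the least integer with $(J,\beta)^{s+1}=J(J,\beta)^s$ in $T_{\m T}$.

\begin{theorem}[{\cite[Theorem 3.4]{F}}]
Under the hypotheses of Theorem~\ref{PU}, $L_n=L_s$ for all $n\geq s$.
\end{theorem}

\begin{proof}
Choose $F\in T\setminus\m T$ with $F\beta^{s+1}\in J(J,\beta)^sT$. Evaluating at those $\lambda$ for which $F(\lambda)$ is a unit, we get $(J,b)^n=J^{n-s}(J,b)^s\subset J^{n-s}K_s$ for general $b$. Lemma~\ref{line} gives $K_n\subset J^{n-s}K_s$, and the opposite inclusion is clear. Therefore
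\[
L_n=(J^{n+1}:J^{n-s}):K_s=J^{s+1}:K_s=L_s .
\]
As in \cite{F}, the middle equality holds because $\height J>0$ and, under these hypotheses, $\gr_J(R)$ is Cohen--Macaulay (\cite[Remark 4.3]{PU}).
\end{proof}

\section{Examples}\label{sec:ex}

In this section $k$ is an infinite field of characteristic $2$. The first two examples use the following fact: if the initial forms of generators of an ideal $J$ are a regular sequence in $\gr_\m(R)$, then they generate the ideal of all initial forms of $J$ (\cite{VV}).

We begin with the generators that were found by computer in \cite[Example 4.1]{F}.

\begin{example}
Let $R=k[x,y,z]_{(x,y,z)}/(z^3)$ and $I=(x^2,y^2,xz,yz)$, and set
\[
C=(x^4,y^4,x^2z^2,y^2z^2)+\m^5.
\]
We claim that $\core(I)=C$, and that $L_n(J)=C+(f_1f_2)$ for all $J=(f_1,f_2)\in\cJ$ and $n\geq2$.

Let $\fa=(I,z^2)$. The squares of the elements of $N$ generate $(x^2z^2,y^2z^2)=z^2J$, so $K_n=J^{n-1}\fa$. By (R1), $L_n(J)=J^2:\fa=J(J:\fa)$.

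The initial forms of $f_1,f_2$ are a regular sequence of quadrics. Hence $R/J$ has Hilbert function $1,3,4,3,1$, and $\m^5=\m^3J$. It follows that $J:\fa\supset J+(z^2)+\m^3$. The ideal on the right has colength $1+3+3=7$. Since $\fa$ has colength $5$ and $R/J$ is Gorenstein, the ideal on the left has colength $12-5=7$ as well. So the two are equal, and
\[
L_n(J)=J^2+z^2J+\m^5=C+(f_1f_2).
\]
In particular $C$ lies in every $J\in\cJ$, so $C\subset\core(I)\subsetneq C+(f_1f_2)$ by Theorem~\ref{main}. As $\m f_1f_2\subset C$, we conclude that $\core(I)=C$.
\end{example}

The argument of Proposition~\ref{witness}(a) does not require nilpotent elements in $R$. The next example has larger dimension than the regular example of \cite[Example 4.8]{F} and \cite[Example 5.2]{FPU}, but it can be checked by hand.

\begin{example}
Let $R=k[x_1,\ldots,x_8]_{(x_1,\ldots,x_8)}$, $u=x_1x_2x_3x_4$, $v=x_5x_6x_7x_8$, and $I=(x_1^2,\ldots,x_8^2,u,v)$. Then $\core(I)\neq L_n(J)$ for all $n\geq1$ and every minimal reduction $J=(f_1,\ldots,f_8)$.

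Notice that $u^2,v^2\in I^4$. Any ideal $J'$ with $I=J'+(u,v)$ therefore satisfies $I^3=J'I^2+I^5$, and so $I^3=J'I^2$ by Nakayama's lemma. Moreover the classes of $u$ and $v$ are nilpotent in $\bigoplus_iI^i/\m I^i$. The quotient by these classes has dimension $8$ and is generated by $8$ linear forms, so it is a polynomial ring. The reduction $J$ must span its linear forms, which means that $I=J+(u,v)$.

Now $u^2,v^2\in I^4\subset J^2$, so $b^2\in J^2$ for all $b\in I$. Thus $K_n\subset J^{n-1}$ and $f_1f_2\in L_n(J)$. Modulo the reduction $J'=(f_1-u,f_2-v,f_3,\ldots,f_8)$ we have $f_1f_2\equiv uv$. The quadratic parts of the generators of $J'$ span the same space as the $x_i^2$, so the ideal of initial forms of $J'$ is $(x_1^2,\ldots,x_8^2)$. It does not contain $uv$. Hence $f_1f_2\notin\core(I)$.
\end{example}

Finally, \cite[Conjecture 4.4]{F} predicts that in the setting of Theorem~\ref{PU} one has $\core(I)=\bigcap_{j=1}^{\ell}L_n(J_j)$ for $n\geq s$ and general minimal reductions $J_1,\ldots,J_\ell$. Multiplying several elements of the form $f_1f_2$ shows that this fails, and that no fixed number of general reductions suffices even when $\ell=2$.

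\begin{example}
Let $t\geq1$, let $R$ be the localization of $k[x,y,u_1,\ldots,u_{2t}]/(u_1^2,\ldots,u_{2t}^2)$ at its homogeneous maximal ideal, and let $I=\m$. Then $R$ is Gorenstein and $\ell(I)=2$. We claim that for general minimal reductions $J_j=(f_j,g_j)$, $1\leq j\leq t$, and all $n\geq1$,
\[
\core(I)\neq\bigcap_{j=1}^tL_n(J_j).
\]

By (R1), the reductions of $\m$ are the ideals $J$ with $\m=J+(u_1,\ldots,u_{2t})$. For such $J$ we have $b^2\in J^2$ for all $b\in\m$, so $K_n(J)\subset J^{n-1}$ and $J^2\subset L_n(J)$. Thus $h=f_1g_1\cdots f_tg_t$ lies in every $L_n(J_j)$.

Being general, the $2t$ factors of $h$ are linearly independent in $\m/\m^2$. Choose two linear forms that span a complement both to the span of these factors and to the span of the $u_i$. They generate a reduction $J'$ with $R/J'\cong k[u_1,\ldots,u_{2t}]/(u_1^2,\ldots,u_{2t}^2)$. In this ring the factors of $h$ generate the maximal ideal and have square zero. So $h$ generates the $2t$-th power of the maximal ideal, which is not zero. Hence $h\notin\core(I)$.
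\end{example}

\end{document}
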